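\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmn}{\mathrm{n}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\MD}{\mathbb{M}_{\mathrm D}}
\newcommand{\Gdir}{\Gamma_{\mathrm{Dir}}}
\newcommand{\Gneu}{\Gamma_{\mathrm{Neu}}}
\newcommand{\Hdir}{H^1_{\mathrm{Dir}}}
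\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BVZ}{\mathrm{BV}_0}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\slope}{\mathfrak{d}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfy}{\mathsf{y}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\weaksto}{\overset{*}{\rightharpoonup}}

\begin{document}

\title[Vanishing inertia for damage and plasticity]{The vanishing-inertia limit of an undamped\\ elasto-plastic damage system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasistatic limit of elastodynamics coupled with perfect plasticity and gradient damage. The system has two small time scales, $\delta$ for inertia and $\eps$ for the relaxation of damage, and it contains no viscosity in the momentum balance or in the plastic flow rule. We prove that, if $\delta/\eps\to0$, finite-energy solutions converge strongly, along subsequences and after reparameterization, to Balanced Viscosity solutions in the sense of Crismale and Lazzaroni. The condition is sharp. For every positive lower bound on $\delta/\eps$ we construct an example in which waves emitted by a jump stay in the body, and later make damage grow below the quasistatic threshold. For arbitrary rates, the quasistatic description holds up to the first jump of damage, and the energy of the waves is bounded by the sum of the squared jump sizes.
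\end{abstract}

\maketitle

\section{Introduction}

Quasistatic models are meant for bodies that are loaded so slowly that inertia can be ignored. If the energy is not convex, however, their solutions may jump, and several inequivalent rules for the jumps have been proposed \cite{MR}. One would like to know which rule follows from Newton's law. Crismale, Lazzaroni, and Rossi raise this problem at the beginning of \cite{CLR}, and then compare various vanishing-viscosity limits of a model for damage and plasticity without inertia. Here we restore inertia in that model, add nothing that damps the elastic waves, and determine exactly for which scalings the limit is a Balanced Viscosity solution.

\subsection*{The model}
Let $\Omega\subset\R^n$ be the reference configuration and $w$ a prescribed boundary displacement. The unknowns are the displacement $u+w$, the plastic strain $p$, and the damage variable $z\in[0,1]$, with $z=1$ for sound material. In $\Omega\times(0,T)$ they solve
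\begin{subequations}\label{system}
\begin{align}
&\delta^2\rho\,(\ddot u+\ddot w)-\diver\sigma=f,\qquad \sigma=\bbC(z)e,\qquad \rmE(u+w)=e+p,\label{system-u}\\
&\partial \mathrm R(\dot z)+\eps\dot z+A_mz+W'(z)+\tfrac12\bbC'(z)e:e\ni0,\label{system-z}\\
&\partial_{\dot p}H(z,\dot p)\ni\sigma_\rmD ,\label{system-p}
\end{align}
\end{subequations}
with $u=0$ on $\Gdir$, $\sigma\rmn=g$ on $\Gneu$, and natural boundary conditions for $z$. Here $\rho$ is the density, $\rmE$ the symmetrized gradient, and $A_m$ an elliptic operator of order $2m>n$. The function $H(z,\cdot)$ is the support function of the elastic domain, while $\mathrm R(\zeta)=\kappa|\zeta|$ for $\zeta\le0$ and $\mathrm R(\zeta)=+\infty$ for $\zeta>0$.

The parameter $\delta$ is the time that a wave takes to cross the body, and $\eps$ is the relaxation time of damage, both in units of the time scale of the loading. Slowing down the loading sends both to zero and leaves $\delta/\eps$ unchanged.

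\subsection*{Balanced Viscosity solutions and inertia}
The case $\delta=\eps=0$ is the rate-independent model that originates in \cite{AMV14,AMV15}, for which energetic solutions were constructed in \cite{Cri}. For $\delta=0$, the limit $\eps\downarrow0$ was carried out in \cite{CL}. It leads to Balanced Viscosity solutions in the spirit of \cite{EM,MRS}, which we call $\BVZ$ solutions as in \cite{CLR}. Further viscous terms, always with $\delta=0$, were considered in \cite{CR,CLR,CLR2}. For $\delta>0$, existence for a related system with Kelvin--Voigt viscosity was proved in \cite{DRS}.

Quasistatic limits are well understood for convex energies: see \cite{MPM} for plasticity with hardening, and \cite{DS} for perfect plasticity as a limit of visco-elasto-plastic dynamics. For nonconvex energies, the results that we know rely on damping. In \cite{Ago,RSS1}, which are finite-dimensional, and in the infinite-dimensional theory of \cite{RSS2}, a coercive viscosity acts on every variable that carries inertia. The damage model of \cite{LRTT} has Kelvin--Voigt viscosity, and its limit satisfies an energy inequality that does not describe the jumps. In one-dimensional debonding the quasistatic limit holds with friction \cite{Riva} and fails without it \cite{LN}.

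\subsection*{Our results}
We construct finite-energy solutions to \eqref{system} in Theorem \ref{thm:existence}. Then we prove the following for initial data at equilibrium.
\begin{itemize}
\item[(i)] If $\delta/\eps\to0$, \emph{every} sequence of finite-energy solutions has a subsequence that converges, after reparameterization, to a $\BVZ$ solution (Theorem \ref{thm:main}). The elastic strain and the damage converge strongly and uniformly, also through the jumps, and the kinetic energy vanishes uniformly in time.
\item[(ii)] For arbitrary rates, the same conclusion holds as long as the limit damage is continuous in time. Afterwards, the energy of the waves is at most a constant times the sum of the squared jump sizes (Theorem \ref{thm:rates}).
\item[(iii)] If $\delta/\eps$ stays away from zero, there are data for which the limit is not a $\BVZ$ solution (Theorem \ref{thm:example}). It even violates the rule that damage grows only when its quasistatic driving force reaches the threshold.
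\end{itemize}
Thus $\BVZ$ solutions describe the limit of \eqref{system} for all data \emph{if and only if} $\delta/\eps\to0$. In particular, slow loading alone does not justify them. To our knowledge, (i) is the first derivation of Balanced Viscosity solutions from a nonconvex system of PDEs whose waves are undamped. We do not address uniqueness, and we do not identify an effective law for the waves in regime (iii).

The analyses in \cite{CL,CR} rest on a bound for the length of the approximate trajectories in the energy norm, found by differentiating the equations in time. We cannot expect such a bound for waves, whose length over a unit time is of the order of their amplitude divided by $\delta$. We use only the energy estimate, and proceed in two stages. First we average the solutions over time windows that are long for the waves and short for the damage. Convexity and irreversibility allow us to pass to the limit in the averaged problem, and we obtain a curve that satisfies an energy-dissipation \emph{inequality}. Then we show that any such curve satisfies the \emph{equality} and has finite length (Proposition \ref{prop:rigidity}). The equality leaves no energy for the waves.

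Several ingredients come from earlier work. The reparameterization is that of \cite{EM}, and the treatment of the loads through the safe-load condition follows \cite{DDM}. Lower energy estimates by means of adapted partitions appear in \cite{DDS,CLR2}, and length estimates by interpolation with $L^1$ in \cite{KRZ}. The use of the limit energy balance to show that the kinetic energy vanishes is modeled on \cite{DS}.

\subsection*{Plan of the paper}
Section \ref{s:setup} contains the assumptions and the basic inequality between two states. In Section \ref{s:results} we define the two notions of solution and state the theorems. Section \ref{s:rigidity} proves the rigidity of the energy-dissipation inequality, Section \ref{s:limit} the convergence results, and Section \ref{s:example} their optimality. Dynamic solutions are constructed in the Appendix.

\section{Setup and preliminaries}\label{s:setup}

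\begin{notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and also $\|p\|_1$ for the total variation of a measure $p$ on $\Omega\cup\Gdir$. Brackets denote $L^2$ products and dualities. We set $\langle u,v\rangle_\rho:=\langle\rho u,v\rangle$, with norm $\|\cdot\|_\rho$. The space of symmetric trace-free matrices is $\MD$, and $\sigma_\rmD$ is the projection of $\sigma$ onto it. The space $\Hdir$ consists of the fields in $H^1(\Omega;\R^n)$ that vanish on $\Gdir$. When two states are indexed by $1$ and $2$, the symbol $\Delta$ denotes an increment, as in $\Delta z=z_2-z_1$. The positive constants $c,C$ depend only on the data and on the number $M$ in \eqref{BM}.
\end{notation}

\subsection{Assumptions}\label{ss:assumptions}
The following conditions are always in force. They are essentially those of \cite{CLR}, except that $\bbC$ may depend on $x$ and that $w$ has one more time derivative.

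\subsubsection*{The reference configuration}
The set $\Omega\subset\R^n$, $n\in\{2,3\}$, is a bounded Lipschitz domain. Its boundary is the disjoint union of two relatively open sets $\Gdir\ne\emptyset$ and $\Gneu$, and of their common relative boundary. The latter is an $(n-2)$-dimensional $C^2$ manifold, possibly empty, near which $\partial\Omega$ is $C^2$. The density satisfies $\rho,1/\rho\in L^\infty(\Omega)$ and $\rho>0$.

\subsubsection*{The elasticity tensor}
The tensor $\bbC(x,z)$ is symmetric and measurable in $x$, and $\bbC(x,\cdot)$ is bounded in $C^{1,1}([0,1])$ uniformly in $x$. For some $\gamma>0$ and all symmetric matrices $\xi$,
\[
\bbC(x,z)\xi:\xi\ge\gamma|\xi|^2,\qquad \bbC'(x,z)\xi:\xi\ge0,
\]
where $\bbC'=\partial_z\bbC$. We omit the variable $x$.

\subsubsection*{The damage energy}
We fix $\kappa>0$ and $m>n/2$. The operator $A_m$ is induced by a symmetric nonnegative bilinear form $a_m$ on $H^m=H^m(\Omega)$, such that $a_m(1,\cdot)=0$ and $\|z\|_{H^m}^2:=\|z\|_2^2+a_m(z,z)$ defines an equivalent norm. The potential $W\in C^2((0,1])$ is nonnegative, is extended by $+\infty$ to $(-\infty,0]$, and satisfies
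\begin{equation}\label{W-growth}
\liminf_{z\downarrow0}z^{n/\beta}W(z)>0\quad\text{for some }\beta\in(0,1)\text{ with }H^m\subset C^{0,\beta}(\overline\Omega).
\end{equation}

\subsubsection*{The elastic domain}
The sets $K(z)\subset\MD$, $z\in[0,1]$, are closed, convex, nondecreasing in $z$, and Lipschitz in $z$ for the Hausdorff distance. The set $K(0)$ is a neighborhood of $0$, and $K(1)$ is bounded. We put $H(z,\pi):=\sup_{\xi\in K(z)}\xi:\pi$.

\subsubsection*{The loads}
We assume $f\in H^1(0,T;L^n(\Omega))$, $g\in H^1(0,T;L^\infty(\Gneu))$, and $w\in H^1(0,T;H^1(\Omega))\cap H^2(0,T;L^2(\Omega))$. The total load is $\langle F(t),u\rangle:=\int_\Omega f(t)\cdot u+\int_{\Gneu}g(t)\cdot u$. The safe-load condition requires a symmetric field $\varsigma\in H^1(0,T;L^2(\Omega))$ with $\varsigma_\rmD\in H^1(0,T;L^\infty(\Omega))$, and a closed ball $B_\alpha\subset\operatorname{int}K(0)$ of radius $\alpha>0$ centered at $0$, such that for all $t$
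\[
-\diver\varsigma(t)=f(t),\qquad \varsigma(t)\rmn=g(t)\text{ on }\Gneu,\qquad \varsigma_\rmD(t,x)+B_\alpha\subset K(0)\text{ for a.e.\ }x.
\]
The variation of the loads is measured by
\[
\ell(t):=t+\int_0^t\big(\|\dot w\|_{H^1}+\|\dot\varsigma\|_2+\|\dot\varsigma_\rmD\|_\infty\big)\dd r .
\]

\subsection{Known facts from perfect plasticity}
Let $X$ be the space of pairs $y=(u,p)$, with $u\in\BD(\Omega)$ and $p$ a bounded $\MD$-valued measure on $\Omega\cup\Gdir$, such that
\[
\eta:=\rmE(u)-p\in L^2(\Omega),\qquad p=-u\odot\rmn\,\mathcal H^{n-1}\ \text{ on }\Gdir .
\]
The letter $\eta$ always has this meaning. We set $\|y\|_X:=\|\eta\|_2+\|p\|_1$. We write $y_k\weaksto y$ if $u_k\weaksto u$ in $\BD(\Omega)$, $\eta_k\weakto\eta$ in $L^2$, and $p_k\weaksto p$ as measures. For $z\in C^0(\overline\Omega;[0,1])$ we define the measure $H(z,p):=H(z,\mathrm dp/\mathrm d|p|)|p|$ and its total mass $\calH(z,p)$.

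We use the following results of \cite{KT,DDM,FG}; see also the summary in \cite[Section 2]{CLR}.
\begin{itemize}
\item[(P1)] $X$ is a Banach space and $\|u\|_{\BD}\le C\|y\|_X$. Bounded sequences in $X$ have subsequences with $y_k\weaksto y\in X$, and then $u_k\weakto u$ in $L^{n/(n-1)}$. If $(u,0)\in X$, then $u\in\Hdir$.
\item[(P2)] Let $\sigma\in L^2$ satisfy $\sigma_\rmD\in L^\infty$, $\diver\sigma\in L^n$, and $\sigma\rmn\in L^\infty(\Gneu)$. Then $\sigma\in L^n$. For $y\in X$ there is a measure $[\sigma_\rmD:p]$ on $\Omega\cup\Gdir$, bilinear in $(\sigma,y)$, with $\|[\sigma_\rmD:p]\|_1\le\|\sigma_\rmD\|_\infty\|p\|_1$ and with total mass
\[
-\langle\sigma,\eta\rangle-\langle\diver\sigma,u\rangle+\int_{\Gneu}\sigma\rmn\cdot u .
\]
For $\psi\in C_c^\infty(\R^n\setminus\overline{\Gneu})$ one has $\int\psi\dd[\sigma_\rmD:p]=-\langle\sigma,\psi\eta+u\odot\nabla\psi\rangle-\langle\diver\sigma,\psi u\rangle$.
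\item[(P3)] If moreover $\sigma_\rmD\in K(z)$ a.e.\ in $\Omega$, then $[\sigma_\rmD:p]\le H(z,p)$.
\end{itemize}
We also use Reshetnyak's theorem: $p\mapsto\int\psi\dd H(z,p)$ is weakly$^*$ lower semicontinuous for every bounded continuous $\psi\geq0$.

\subsection{Energetics}
A state is a pair $q=(y,z)\in X\times H^m$ with $z\le1$. At time $t$ its elastic strain is $e=\eta+\rmE(w(t))$ and its stress is $\sigma=\bbC(z)e$. We set
\begin{gather*}
\calQ(z,e):=\tfrac12\langle\bbC(z)e,e\rangle,\qquad \calG(z):=\tfrac12a_m(z,z)+\int_\Omega W(z)\dd x,\qquad\calR(\zeta):=\int_\Omega\mathrm R(\zeta)\dd x,\\
\calE(t,q):=\calQ(z,e)+\calG(z)-\langle F(t),u+w(t)\rangle .
\end{gather*}
We work in the sets
\begin{equation}\label{BM}
\calB_M:=\{q:\ z\le1,\ \|y\|_X\le M,\ \calG(z)\le M\}.
\end{equation}
On $\calB_M$ the functions $z$ form a bounded subset of $H^m$ and a compact subset of $C^0(\overline\Omega)$. They are bounded below by a positive constant. Indeed, if $z(x_0)=0$, then \eqref{W-growth} gives $W(z(x))\ge c|x-x_0|^{-n}$ near $x_0$, so that $\calG(z)=\infty$. We shall often use Ehrling's inequality
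\begin{equation}\label{ehrling}
\|\zeta\|_\infty\le\theta\|\zeta\|_{H^m}+C_\theta\|\zeta\|_1\qquad\text{for every }\theta>0.
\end{equation}

The derivative of $\calE$ in $z$ is $\langle\rmD_z\calE,\zeta\rangle=a_m(z,\zeta)+\int_\Omega(W'(z)+\frac12\bbC'(z)e:e)\zeta\dd x$. The \emph{slope} is
\[
\slope(t,q):=\sup\big\{-\langle\rmD_z\calE(t,q),\zeta\rangle-\calR(\zeta):\ \zeta\in H^m,\ \zeta\le0,\ \|\zeta\|_2\le1\big\}\in[0,+\infty].
\]
By the sum rule for subdifferentials, this is the $L^2$-distance of $-\rmD_z\calE$ from $\partial\calR(0)$, which is the quantity used in \cite{CLR}. We call $(t,q)$ \emph{equilibrated} if
\[
\sigma_\rmD\in K(z)\ \text{ a.e.\ in }\Omega,\qquad\langle\sigma,\rmE(\varphi)\rangle=\langle F(t),\varphi\rangle\ \text{ for all }\varphi\in\Hdir .
\]
The second condition means that $-\diver\sigma=f(t)$ in $\Omega$ and $\sigma\rmn=g(t)$ on $\Gneu$.

The work of the surface forces is not weakly$^*$ continuous. We therefore move part of the load from the energy to the dissipation, and set
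\begin{gather*}
L(t)y:=\langle F(t),u\rangle-\langle\varsigma(t),\eta\rangle,\qquad \hH(t,z,y):=\calH(z,p)-L(t)y,\\
\hE(t,q):=\calQ(z,e)+\calG(z)-\langle\varsigma(t),\eta\rangle=\calE(t,q)+L(t)y+\langle F(t),w(t)\rangle .
\end{gather*}
By (P2), $L(t)y$ is the total mass of $[\varsigma_\rmD(t):p]$. Hence $|\dot L(t)y|\le\dot\ell(t)\|p\|_1$. Note that $\partial_t\hE(t,q)=\langle\sigma,\rmE(\dot w(t))\rangle-\langle\dot\varsigma(t),\eta\rangle$ is affine in $\eta$.

\begin{lemma}\label{l:H}
The functional $\hH(t,z,\cdot)$ is convex, positively $1$-homogeneous, and sequentially weakly$^*$ lower semicontinuous. It is nondecreasing in $z$, and
\begin{equation}\label{H-bounds}
\begin{gathered}
\alpha\|p\|_1\le\hH(t,z,y)\le C\|p\|_1,\\
|\hH(t_2,z_2,y)-\hH(t_1,z_1,y)|\le(|\Delta\ell|+C\|\Delta z\|_\infty)\|p\|_1 .
\end{gathered}
\end{equation}
If $(t,q)$ is equilibrated, then
\begin{equation}\label{stability}
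\langle\sigma-\varsigma(t),\tilde\eta\rangle+\hH(t,z,\tilde y)\ge0\qquad\text{for all }\tilde y\in X .
\end{equation}
\end{lemma}

\begin{proof}
Apply (P3) to $\varsigma(t)$ and to the convex set $\{\xi:\xi+B_\alpha\subset K(0)\}$, whose support function is at most $H(0,\cdot)-\alpha|\cdot|$. It follows that the measure $\nu_y:=H(z,p)-[\varsigma_\rmD(t):p]$ is at least $\alpha|p|$. Its total mass $\hH(t,z,y)$ is therefore the supremum of $\int\psi\dd\nu_y$ over all $\psi\in C_c^\infty(\R^n\setminus\overline{\Gneu};[0,1])$. Each of these integrals is lower semicontinuous in $y$, by (P1), (P2), and Reshetnyak's theorem. Inequality \eqref{stability} is (P3) for $\sigma$, integrated over $\Omega\cup\Gdir$. The remaining properties follow from the definitions.
\end{proof}

\subsection{An inequality between two states}
For $t_1\le t_2$ and two states $q_1,q_2$, we say that a number $v$ \emph{bounds the dissipation} if
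\begin{equation}\label{bounds-diss}
\alpha\|\Delta p\|_1\le v,\qquad\hH(t_2,z_2,\Delta y)\le(1+\Delta\ell/\alpha)\,v .
\end{equation}
We also put $N(q_1,q_2)^2:=\|\Delta z\|_{H^m}^2+\|\Delta\eta\|_2^2$.

\begin{lemma}\label{l:two}
Let $q_1,q_2\in\calB_M$, let $(t_1,q_1)$ be equilibrated, and let $v$ satisfy \eqref{bounds-diss}. Then
\begin{equation}\label{two-states}
\hE(t_1,q_2)-\hE(t_1,q_1)+v\ge\langle\rmD_z\calE(t_1,q_1),\Delta z\rangle+cN(q_1,q_2)^2-C(\Delta\ell+\|\Delta z\|_1)^2 .
\end{equation}
If $(t_2,q_2)$ is equilibrated as well, then
\begin{equation}\label{holder}
\|\Delta\eta\|_2^2\le C(\|\Delta p\|_1+\|\Delta z\|_\infty+\Delta\ell).
\end{equation}
\end{lemma}

\begin{proof}
Set $P:=\langle\sigma_1-\varsigma(t_1),\Delta\eta\rangle$. For any two states in $\calB_M$, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{aligned}
\hE(t_1,q_2)-\hE(t_1,q_1)\ge{}&\langle\rmD_z\calE(t_1,q_1),\Delta z\rangle+P+\tfrac\gamma2\|\Delta\eta\|_2^2+\tfrac12a_m(\Delta z,\Delta z)\\
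&-C\|\Delta z\|_\infty(\|\Delta z\|_\infty+\|\Delta\eta\|_2).
\end{aligned}
\end{equation}
By \eqref{stability}, \eqref{H-bounds}, and \eqref{bounds-diss}, we have $-P\le\hH(t_1,z_1,\Delta y)\le(1+\theta)v$ with $\theta:=C(\Delta\ell+\|\Delta z\|_\infty)$. Hence
\[
P+v\ge\frac{\theta}{1+\theta}P\ge-C\theta\|\Delta\eta\|_2 .
\]
Young's inequality and \eqref{ehrling} now yield \eqref{two-states}.

For \eqref{holder}, add \eqref{stability} at $(t_1,q_1)$ with $\tilde y=\Delta y$ and at $(t_2,q_2)$ with $\tilde y=-\Delta y$. This gives $\langle\Delta\sigma-\Delta\varsigma,\Delta\eta\rangle\le C\|\Delta p\|_1$. It remains to note that $\|\Delta\sigma-\Delta\varsigma-\bbC(z_2)\Delta\eta\|_2\le C(\|\Delta z\|_\infty+\Delta\ell)$.
\end{proof}

\begin{definition}
A \emph{path} is a map $(\sft,\sfq)\colon[0,S]\to[0,T]\times\calB_M$, for some $M$, with the following properties: $\sft$ is absolutely continuous and nondecreasing, $\sfz$ is nonincreasing and continuous into $C^0(\overline\Omega)$, $\sfp$ has bounded variation, and $\eta$ is measurable into $L^2$.

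A function $V$ with $V(0)=0$ is a \emph{dissipation function} for the path if $\Delta V\ge\calH(\sfz(s_2),\Delta\sfp)$ for all $s_1<s_2$. A function $\hV$ with $\hV(0)=0$ is a \emph{reduced dissipation function} if $v=\Delta\hV$ satisfies \eqref{bounds-diss} for all $s_1<s_2$.
\end{definition}

Given a path and a reduced dissipation function, we set
\[
\Psi(s):=\hE(\sft(s),\sfq(s))+\calR(\sfz(s)-\sfz(0))+\hV(s)-\int_0^s\partial_t\hE(\sft,\sfq)\,\sft'\dd r .
\]

\begin{lemma}\label{l:V}
Let $\Lambda(s):=L(\sft(s))\sfy(s)-L(\sft(0))\sfy(0)-\int_0^s\dot L(\sft)\sfy\,\sft'\dd r$. Then $V$ is a dissipation function if and only if $\hV:=V-\Lambda$ is a reduced one. In this case
\begin{equation}\label{Psi-E}
\Psi(s)-\Psi(0)=\calE(\sft(s),\sfq(s))-\calE(\sft(0),\sfq(0))+\calR(\sfz(s)-\sfz(0))+V(s)-\int_0^s\partial_t\calE(\sft,\sfq)\,\sft'\dd r .
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{Psi-E} follows from the definitions. Moreover,
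\[
|\Delta\Lambda-L(\sft(s_2))\Delta\sfy|=\Big|\int_{s_1}^{s_2}\dot L(\sft)(\sfy-\sfy(s_1))\,\sft'\dd r\Big|\le\Delta\ell\,\operatorname{Var}(\sfp;[s_1,s_2]).
\]
If $V$ is a dissipation function, we obtain $\Delta\hV\ge\hH(\sft(s_2),\sfz(s_2),\Delta\sfy)-\Delta\ell\operatorname{Var}(\sfp;[s_1,s_2])$. Summing over fine partitions and using \eqref{H-bounds} gives $\Delta\hV\ge\alpha\operatorname{Var}(\sfp;[s_1,s_2])$, and \eqref{bounds-diss} follows.

Conversely, \eqref{bounds-diss} implies $\Delta V\ge\calH(\sfz(s_2),\Delta\sfp)-2\alpha^{-1}\Delta\ell\,\Delta\hV$. Summing over fine partitions removes the last term, because $\calH$ is nondecreasing in $z$ and subadditive in $p$.
\end{proof}

We abbreviate $\slope(s):=\slope(\sft(s),\sfq(s))$ and $N(s_1,s_2):=N(\sfq(s_1),\sfq(s_2))$. If the path is equilibrated at $s_1$, then \eqref{two-states} gives, for every $s_2>s_1$,
\begin{subequations}\label{two-points}
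\begin{align}
\Psi(s_2)-\Psi(s_1)&\ge\langle\rmD_z\calE(\sft(s_1),\sfq(s_1)),\Delta\sfz\rangle+\calR(\Delta\sfz)+cN^2-C(\Delta\ell+\|\Delta\sfz\|_1)^2-C\omega\label{two-points-a}\\
&\ge-\slope(s_1)\|\Delta\sfz\|_2+cN^2-C(\Delta\ell+\|\Delta\sfz\|_1)^2-C\omega .\label{two-points-b}
\end{align}
\end{subequations}
Here $N=N(s_1,s_2)$, we agree that $\infty\cdot0=0$, and
\[
\omega=\omega(s_1,s_2):=\int_{s_1}^{s_2}\big(\|\eta(r)-\eta(s_2)\|_2+\|\sfz(r)-\sfz(s_2)\|_\infty\big)\,(\ell\circ\sft)'(r)\dd r
\]
controls the error made by freezing the state at $\sfq(s_2)$ in the integral of $\partial_t\hE$.

\section{Dynamic versus Balanced Viscosity solutions}\label{s:results}

\subsection{The two notions of solution}
We fix an initial state $q_0=(u_0,p_0,z_0)$ such that
\begin{equation}\label{initial}
u_0\in L^2,\qquad\calG(z_0)<\infty,\qquad(0,q_0)\text{ is equilibrated},\qquad\slope(0,q_0)<\infty .
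\end{equation}

\begin{definition}\label{def:dyn}
Let $\delta,\eps>0$ and $u_1\in L^2$. A \emph{dynamic solution} of \eqref{system} is a map $q$ on $[0,T]$ such that $t\mapsto(t,q(t))$ is a path with $q(0)=q_0$, $z\in H^1(0,T;L^2)$, $u\in W^{1,\infty}(0,T;L^2)$, and the following conditions hold.
\begin{itemize}
\item[(D1)] The velocity $\dot u$ is weakly continuous in $L^2$, and for all $t$ and all $\varphi\in\Hdir$
\[
\delta^2\langle\dot u(t)+\dot w(t)-u_1-\dot w(0),\varphi\rangle_\rho+\int_0^t\big(\langle\sigma,\rmE(\varphi)\rangle-\langle F,\varphi\rangle\big)\dd r=0 .
\]
\item[(D2)] For all $t$ we have $\sigma_\rmD(t)\in K(z(t))$ a.e.\ in $\Omega$.
\item[(D3)] For a.e.\ $t$ we have $\langle\rmD_z\calE(t,q(t))+\eps\dot z(t),\zeta\rangle+\calR(\zeta)\ge0$ for all $\zeta\in H^m$.
\item[(D4)] There is a dissipation function $V$ such that for all $t$
\begin{multline*}
\tfrac{\delta^2}2\|\dot u(t)\|_\rho^2+\calE(t,q(t))+\calR(z(t)-z_0)+V(t)+\eps\int_0^t\|\dot z\|_2^2\dd r\\
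\le\tfrac{\delta^2}2\|u_1\|_\rho^2+\calE(0,q_0)+\int_0^t\big(\partial_t\calE(r,q(r))-\delta^2\langle\ddot w,\dot u\rangle_\rho\big)\dd r .
\end{multline*}
\end{itemize}
\end{definition}

\begin{remark}
Formulations that combine a one-sided inequality with an energy inequality are customary for irreversible damage, see \cite{HK}. Classical solutions of \eqref{system} satisfy (D1)--(D4). Conversely, for a regular dynamic solution we may test the momentum balance with $\dot u$, and (D4) gives
\[
\int_0^T\big[\calH(z,\dot p)-\langle\sigma_\rmD,\dot p\rangle\big]+\big[\calR(\dot z)+\langle\rmD_z\calE+\eps\dot z,\dot z\rangle\big]\dd t\le0 .
\]
Both brackets are nonnegative by (D2) and (D3). Hence they vanish, and we recover \eqref{system-z} and \eqref{system-p}.
\end{remark}

\begin{theorem}\label{thm:existence}
For all $\delta,\eps>0$ and $u_1\in L^2$ there exists a dynamic solution.
\end{theorem}

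The next definition is that of \cite{CL}, in the form given in \cite[Section 3.2]{CLR}.

\begin{definition}\label{def:BV}
A $\BVZ$ \emph{solution} is a path $(\sft,\sfq)$ that is absolutely continuous into $[0,T]\times X\times H^m$ and has the following properties. It is equilibrated at every $s$, the slope $\slope$ is finite a.e., $\sft$ is constant on each connected component of $\{\slope>0\}$, and for all $s\in[0,S]$
\begin{equation}\label{EDB}
\calE(\sft(s),\sfq(s))+\int_0^s\big(\calR(\sfz')+\calH(\sfz,\sfp')+\slope\,\|\sfz'\|_2\big)\dd r=\calE(\sft(0),\sfq(0))+\int_0^s\partial_t\calE(\sft,\sfq)\,\sft'\dd r .
\end{equation}
\end{definition}

Here $\sfp'$ is the weak$^*$ derivative. Along an absolutely continuous path,
\begin{equation}\label{V0}
V_0(s):=\int_0^s\calH(\sfz,\sfp')\dd r\quad\text{is the smallest dissipation function.}
\end{equation}
Indeed, $V_0$ is a dissipation function by Jensen's inequality and the monotonicity of $\sfz$. Any dissipation function $V$ is nondecreasing and satisfies $V'\ge\calH(\sfz,\sfp')$ a.e., by Reshetnyak's theorem.

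\subsection{The main results}
Let $\delta_k,\eps_k\to0$. We denote by $q_k$ any dynamic solution with these parameters and with an initial velocity $u_1^k$ such that $\delta_k\|u_1^k\|_2\to0$.

\begin{theorem}\label{thm:main}
Assume that $\delta_k/\eps_k\to0$ or, more generally, that
\begin{equation}\label{slow}
\sup_{t\in[\delta_k,T]}\|z_k(t)-z_k(t-\delta_k)\|_1\to0 .
\end{equation}
Then there are a subsequence, increasing homeomorphisms $\sft_k\colon[0,S]\to[0,T]$, and a Lipschitz $\BVZ$ solution $(\sft,\sfq)$ with $\sfq(0)=q_0$, such that
\begin{gather*}
\sup_{s\in[0,S]}\Big(|\sft_k(s)-\sft(s)|+\|z_k(\sft_k(s))-\sfz(s)\|_{H^m}+\|e_k(\sft_k(s))-\sfe(s)\|_2\Big)\to0,\\
y_k(\sft_k(s))\weaksto\sfy(s)\quad\text{for all }s\in[0,S],\\
\sup_{t\in[0,T]}\delta_k\|\dot u_k(t)\|_2\to0,\qquad\eps_k\int_0^T\|\dot z_k\|_2^2\dd t\to\int_0^S\slope\,\|\sfz'\|_2\dd s .
\end{gather*}
\end{theorem}

\begin{theorem}\label{thm:rates}
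Let the rates of $\delta_k$ and $\eps_k$ be arbitrary. Along a subsequence, $z_k(t)\to z(t)$ in $C^0(\overline\Omega)$ for every $t$, and the following hold.
\begin{itemize}
\item[(a)] If $z$ is continuous on $[0,T_*]$, then the conclusion of Theorem \ref{thm:main} holds on $[0,T_*]$.
\item[(b)] Assume $\slope(0,q_0)=0$, and set $j(t):=\|z(t+)-z(t-)\|_1$ with $z(0-):=z_0$. There is a map $y$ into $X$ such that $\eta_k\weaksto\eta$ in $L^\infty(0,T;L^2)$. For a.e.\ $t$ the state $q(t)=(y(t),z(t))$ is equilibrated, $\slope(t,q(t))=0$, and
\[
\limsup_{k\to\infty}\Big(\delta_k^2\|\dot u_k(t)\|_2^2+\|e_k(t)-e(t)\|_2^2+\|z_k(t)-z(t)\|_{H^m}^2\Big)\le C\sum_{0\le r<t}j(r)^2 .
\]
\end{itemize}
\end{theorem}

We say that $q\colon[0,T]\to X\times H^m$ is the \emph{trace} of a path with $\sft([0,S])=[0,T]$ if, for a.e.\ $t$, we have $\sfq(s)=q(t)$ whenever $\sft(s)=t$. In Theorem \ref{thm:main}, the functions $q_k$ converge a.e.\ to the trace of $(\sft,\sfq)$.

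\begin{theorem}\label{thm:example}
For every $c_0>0$ there are data as in Section \ref{ss:assumptions}, with $n=2$, and an initial state satisfying \eqref{initial} and $\slope(0,q_0)=0$, with the following property. Whenever $\delta_k\ge c_0\eps_k$, system \eqref{system} has classical solutions $q_k$ with $u_1^k=0$ such that no weak$^*$ limit point of $(q_k)$ in $L^\infty(0,T;H^1\times L^2\times H^m)$ is the trace of a $\BVZ$ solution.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:example} combine into the following criterion.

\begin{corollary}
Let $\delta_k,\eps_k\to0$. The following are equivalent:
\begin{itemize}
\item[(1)] for all data and all dynamic solutions $q_k$ as above, every subsequence has a further subsequence for which the conclusion of Theorem \ref{thm:main} holds;
\item[(2)] $\delta_k/\eps_k\to0$.
\end{itemize}
\end{corollary}

\section{Rigidity of the energy-dissipation inequality}\label{s:rigidity}

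Throughout this section $(\sft,\sfq)$ is a path that is equilibrated at every $s$ and has $\slope(0)<\infty$. We assume that it has a reduced dissipation function $\hV$ such that
\begin{equation}\label{normal}
s=\ell(\sft(s))+\|\sfz(s)-\sfz(0)\|_1+\hV(s)\qquad\text{for all }s\in[0,S].
\end{equation}
The three terms on the right are nondecreasing, hence $1$-Lipschitz. Thus $\sfp$ is Lipschitz, and $\eta$ is continuous into $L^2$ by \eqref{holder}. Since $\sfz$ is weakly continuous into $H^m$, the slope is lower semicontinuous in $s$. So the set $G:=\{s\in(0,S):\slope(s)>0\}$ is open.

\begin{proposition}\label{prop:rigidity}
Assume that on each connected component of $G$ the function $\sft$ is constant and $\sfz$ has locally finite length in $L^2$. Let $\lambda$ be the corresponding length measure on $G$, and assume that
\begin{equation}\label{EDI}
\Psi(s)+\int_{G\cap(0,s)}\slope\dd\lambda\le\Psi(0)\qquad\text{for all }s\in[0,S].
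\end{equation}
Then equality holds in \eqref{EDI}. After composition with an increasing homeomorphism, $(\sft,\sfq)$ is a Lipschitz $\BVZ$ solution.
\end{proposition}

\begin{proof}
\textbf{Step 1: the lower estimate on one component.}
Fix $\bar s\in(0,S]$ and a component $(s_-,s_+)$ of $G\cap(0,\bar s)$. Either $s_-=0$ or $\slope(s_-)=0$, so $\slope(s_-)$ is finite. We claim that
\begin{equation}\label{component}
\Psi(s_+)-\Psi(s_-)\ge-\int_{(s_-,s_+)}\slope\dd\lambda .
\end{equation}
On $[s_-,s_+]$ the terms $\Delta\ell$ and $\omega$ in \eqref{two-points} vanish. This proves the claim if $\sfz$ is constant there.

Otherwise, let $r(s)$ be a primitive of $\lambda$, which is continuous because $\sfz$ is. Let $J=(r_-,r_+)$ be the interior of its range, possibly unbounded. For $r\in J$ let $s(r)$ be the smallest parameter with $r(s)=r$, and regard all functions of $s$ as functions of $r$ through $s(r)$. The integral in \eqref{component} equals $\int_J\slope\dd r$, and it is finite by \eqref{EDI}. Since $\|\sfz(r+h)-\sfz(r)\|_2\le h$, inequality \eqref{two-points-b} gives
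\begin{equation}\label{in-r}
\Psi(r+h)-\Psi(r)\ge-\slope(r)h+cN(r,r+h)^2-Ch\|\sfz(r+h)-\sfz(r)\|_1 ,
\end{equation}
and the last term is $O(h^2)$. Therefore $\Psi'\ge-\slope$ in the sense of distributions on $J$. Hence $\Psi(r_2)-\Psi(r_1)\ge-\int_J\slope\dd r$ for all $r_1<r_2$ outside a null set.

As $r_1\downarrow r_-$ we have $\sfz(r_1)\to\sfz(s_-)$ in $L^2$. This follows from the definition of length if $r_-$ is finite, and from $s(r_1)\to s_-$ otherwise. So $\liminf\Psi(r_1)\ge\Psi(s_-)$ by \eqref{two-points-b}.

Likewise $\sfz(r_2)\to\sfz(s_+)$ as $r_2\uparrow r_+$, and $\|\sfz(s_+)-\sfz(r_2)\|_2\le C\min\{1,r_+-r_2\}$. Since $\slope\in L^1(J)$, we can let $r_2\uparrow r_+$ outside the null set in such a way that $\slope(r_2)\min\{1,r_+-r_2\}\to0$. Then $\Psi(s_+)\ge\limsup\Psi(r_2)$, again by \eqref{two-points-b}. This proves \eqref{component}.

\smallskip\noindent
\textbf{Step 2: equality in \eqref{EDI}.}
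Given $\theta>0$, remove from $[0,\bar s]$ the components of $G\cap(0,\bar s)$ that are longer than $\theta$. If $\slope(0)>0$, remove also the component that starts at $0$. What remains is a finite union of points and closed intervals. We can divide these intervals into pieces of length at most $3\theta$, at whose left endpoints $\slope=0$.

We use \eqref{component} on the removed components and \eqref{two-points-b} on the pieces. The errors on the pieces add up to at most $C\theta S+C\sum\omega$. This tends to zero with $\theta$, because $\eta$ and $\sfz$ are uniformly continuous. Hence
\begin{equation}\label{lower}
\Psi(\bar s)+\int_{G\cap(0,\bar s)}\slope\dd\lambda\ge\Psi(0),
\end{equation}
and equality holds in \eqref{EDI}. The argument used \eqref{normal} only through the continuity of $\eta$ and the bound $\Delta\ell+\|\Delta\sfz\|_1\le\Delta s$. So \eqref{lower} holds for any reduced dissipation function of the path.

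\smallskip\noindent
\textbf{Step 3: length of the jumps.}
Let $(s_-,s_+)$ be a component of $G$. Suppose that $\sfz$ is constant on a subinterval. Then $\Psi$ is constant there by Step 2, so $\eta$ is constant by \eqref{two-points-b}, and so is $\hV$. This contradicts \eqref{normal}. Thus $r(\cdot)$ is a homeomorphism onto $J$.

By Step 2, inequality \eqref{in-r} now reads
\[
\int_0^h\big(\slope(r+\tau)-\slope(r)\big)\dd\tau+cN(r,r+h)^2\le Ch\|\sfz(r+h)-\sfz(r)\|_1 .
\]
We divide by $h^2$ and integrate in $r$ between two Lebesgue points $r_1<r_2$ of $\slope$. The first term becomes
\[
\frac1{h^2}\int_0^h\Big(\int_{r_2}^{r_2+\tau}\slope\dd r-\int_{r_1}^{r_1+\tau}\slope\dd r\Big)\dd\tau\ \longrightarrow\ \tfrac12\slope(r_2)-\tfrac12\slope(r_1)\qquad\text{as }h\downarrow0 .
\]
Since $\sfz$ is monotone, its increments are additive in $L^1$. So the right-hand side is at most $C\|\sfz(s_+)-\sfz(s_-)\|_1\le C(s_+-s_-)$.

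The difference quotients of $(\sfz,\eta)$ are therefore bounded. Hence $(\sfz,\eta)\in H^1(r_1,r_2;H^m\times L^2)$, and
\begin{equation}\label{length}
\slope(r_2)+c\int_{r_1}^{r_2}\big(\|\partial_r\sfz\|_{H^m}^2+\|\partial_r\eta\|_2^2\big)\dd r\le\slope(r_1)+C(s_+-s_-).
\end{equation}
As $r$ is the $L^2$-arclength, $\|\partial_r\sfz\|_2=1$ a.e. The integrand is thus at least $1$, and so it dominates its square root.

We can let $r_1\downarrow r_-$ along Lebesgue points with $\limsup\slope(r_1)\le\slope(s_-)$. If $r_-=-\infty$, this follows from $\slope\in L^1(J)$. If $r_-$ is finite, it follows from the bound $\int_{r_-}^{r_-+h}\slope\dd r\le\slope(s_-)h+Ch^2$, which is \eqref{two-points-b} with $s_1=s_-$.

We conclude from \eqref{length} that the length of $(\sfz,\eta)$ in $H^m\times L^2$ over $[s_-,s_+]$ is at most $C(\slope(s_-)+s_+-s_-)$. The endpoints can be included because $(\sfz,\eta)$ is continuous into $L^2\times L^2$. By lower semicontinuity, the same quantity bounds $\slope$ on $[s_-,s_+]$. In particular $\slope$ is bounded on $[0,S]$.

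\smallskip\noindent
\textbf{Step 4: total length and conclusion.}
Let $\slope(s_1)=0$. Since $\Psi$ is nonincreasing, \eqref{two-points-b} gives for all $s_2>s_1$
\[
N(s_1,s_2)^2\le C(s_2-s_1)^2+C(s_2-s_1)\sup_{s\in[s_1,s_2]}N(s_1,s).
\]
Taking a supremum over the second endpoint yields $N(s_1,s_2)\le C(s_2-s_1)$. If instead $\slope(s_1)>0$, we first follow the component of $G$ up to $s_2$ or to its right endpoint, and apply this estimate from there on.

Together with Step 3, this shows that $(\sfz,\eta)$ has length at most $C(\slope(0)+S)$ in $H^m\times L^2$. Being continuous into $L^2\times L^2$, it is then continuous into $H^m\times L^2$. We take as new parameter $s$ plus the length over $[0,s]$. The path becomes Lipschitz into $[0,T]\times X\times H^m$, and $\mathrm d\lambda=\|\sfz'\|_2\dd s$ on $G$.

Finally we replace $V=\hV+\Lambda$ by the function $V_0$ in \eqref{V0}. This does not increase $\Psi$, so \eqref{EDI} remains true, and \eqref{lower} still holds. By \eqref{Psi-E}, the resulting equality is \eqref{EDB}.
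\end{proof}

\section{The vanishing-inertia limit}\label{s:limit}

\subsection{A priori estimates and time averages}
Let $\hV_k$ and $\Psi_k$ be associated with $q_k$ through (D4) and Lemma \ref{l:V}. Then
\[
\tfrac{\delta_k^2}2\|\dot u_k(t)\|_\rho^2+\Psi_k(t)+\eps_k\int_0^t\|\dot z_k\|_2^2\dd r\le\hE(0,q_0)+\tfrac{\delta_k^2}2\|u_1^k\|_\rho^2-\delta_k^2\int_0^t\langle\ddot w,\dot u_k\rangle_\rho\dd r .
\]
We have $\hE\ge c\|\eta\|_2^2+\calG(z)-C$ and $|\partial_t\hE|\le C\dot\ell\,(1+\|\eta\|_2)$. Taking the supremum in $t$, we find $M$ and $C$ independent of $k$ such that
\begin{equation}\label{apriori}
q_k(t)\in\calB_M,\qquad\delta_k\|\dot u_k(t)\|_2+\hV_k(t)+\eps_k\int_0^T\|\dot z_k\|_2^2\dd r\le C .
\end{equation}
Consequently, uniformly in $t$,
\begin{equation}\label{energy-k}
\tfrac{\delta_k^2}2\|\dot u_k(t)\|_\rho^2+\Psi_k(t)+\eps_k\int_0^t\|\dot z_k\|_2^2\dd r\le\hE(0,q_0)+o(1).
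\end{equation}
Also, $\|z_k(t)-z_k(t-\delta_k)\|_2\le C(\delta_k/\eps_k)^{1/2}$. Thus $\delta_k/\eps_k\to0$ implies \eqref{slow}.

We extend $q_k$, $\hV_k$, $\ell$, and the loads to $t<0$ by their values at $0$. We choose $h_k$ with
\begin{equation}\label{hk}
h_k\to0,\qquad\delta_k/h_k\to0 .
\end{equation}
Let $\bar y_k(t)$, $\bar z_k(t)$, and $\bar V_k(t)$ be the averages of $y_k$, $z_k$, and $\hV_k$ over the window $[t-h_k,t]$. We also set
\[
\slope_k(t):=\frac{\eps_k}{h_k}\int_{t-h_k}^t\|\dot z_k\|_2\dd r .
\]
By Jensen's inequality and \eqref{apriori},
\begin{equation}\label{viscous}
\int_0^t\slope_k\|\bar z_k'\|_2\dd r\le\eps_k\int_0^t\|\dot z_k\|_2^2\dd r,\qquad\int_0^T\slope_k^2\dd r\le C\eps_k .
\end{equation}

For $r_1\le r_2\le t$, the monotonicity of $z_k$, \eqref{H-bounds}, and \eqref{bounds-diss} give
\[
\hH\big(t,z_k(t),y_k(r_2)-y_k(r_1)\big)\le\Big(1+\frac{\ell(t)-\ell(r_1)}\alpha\Big)\big(\hV_k(r_2)-\hV_k(r_1)\big).
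\]
We average this inequality and the first one in \eqref{bounds-diss}, using convexity. For $t_1\le t_2$ and for all $t$ we obtain
\begin{align}
&\alpha\|\Delta\bar p_k\|_1\le\Delta\bar V_k,&&\hH(t_2,z_k(t_2),\Delta\bar y_k)\le(1+\Delta\ell/\alpha)\Delta\bar V_k+o(1),\label{av-1}\\
&\alpha\|p_k(t)-\bar p_k(t)\|_1\le\hV_k(t)-\bar V_k(t),&&\hH(t,z_k(t),y_k(t)-\bar y_k(t))\le\hV_k(t)-\bar V_k(t)+o(1),\label{av-2}
\end{align}
where the errors are uniform.

The next lemma describes a window in which the damage is almost constant.

\begin{lemma}\label{l:window}
Let $t_k\to t$ in $[0,T]$, and assume that
\[
\sup_{r\in[t_k-h_k,t_k]}\|z_k(r)-z\|_\infty\to0,\qquad\bar p_k(t_k)\weaksto p,\qquad\bar V_k(t_k)\to v .
\]
Then the following hold.
\begin{itemize}
\item[(a)] We have $\bar y_k(t_k)\weaksto y=(u,p)$, and $(t,q)$ is equilibrated, where $q:=(y,z)\in\calB_M$. The pair $y$ is determined by $(t,z,p)$.
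\item[(b)] If $t_k\ge h_k$ for large $k$, then $\slope(t,q)\le\liminf_k\slope_k(t_k)$.
\item[(c)] $\hE(t_k,q_k(t_k))+\hV_k(t_k)\ge\hE(t,q)+v+cN(q,q_k(t_k))^2-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Pass to a subsequence with $\bar y_k(t_k)\weaksto y$. The average of $\sigma_k$ over the window differs from $\bbC(z)(\bar\eta_k(t_k)+\rmE(w(t)))$ by $o(1)$ in $L^2$. It therefore converges weakly to the stress $\sigma$ of $(t,q)$.

By (D2), its deviator lies a.e.\ within distance $o(1)$ of the convex set $K(z(x))$. Hence $\sigma_\rmD\in K(z)$. By (D1) and \eqref{apriori}, the average of $\langle\sigma_k,\rmE(\varphi)\rangle-\langle F,\varphi\rangle$ over the window is $O(\delta_k/h_k)$. Negative times contribute nothing, since $(0,q_0)$ is equilibrated. So $(t,q)$ is equilibrated.

Two equilibrated states with the same $(t,z,p)$ coincide, by \eqref{holder} and (P1). Thus the whole sequence converges.

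(b) Let $\zeta\le0$ and $\|\zeta\|_2\le1$. By (D3), for a.e.\ $r$ in the window,
\[
-a_m(z_k(r),\zeta)-\int_\Omega W'(z_k(r))\zeta\dd x+\frac12\int_\Omega|\zeta|\,\bbC'(z_k(r))e_k(r):e_k(r)\dd x-\calR(\zeta)\le\eps_k\|\dot z_k(r)\|_2 .
\]
In the two integrals we may replace $z_k(r)$ by $z$, at a cost $o(1)$. The second integral is convex in $e_k$, because $\bbC'\ge0$. We average over the window and use Jensen's inequality, weak lower semicontinuity, and $\bar z_k(t_k)\weakto z$ in $H^m$. This gives $-\langle\rmD_z\calE(t,q),\zeta\rangle-\calR(\zeta)\le\liminf_k\slope_k(t_k)$.

(c) All functions with index $k$ are evaluated at $t_k$. Since $z_k\to z$ uniformly and weakly in $H^m$,
\[
\hE(t_k,q_k)=\hE(t,q)+\langle\sigma-\varsigma(t),\eta_k-\eta\rangle+\calQ(z,\eta_k-\eta)+\tfrac12a_m(z_k-z,z_k-z)+o(1).
\]
By \eqref{av-2}, \eqref{H-bounds}, and \eqref{stability},
\[
\hV_k\ge\bar V_k+\hH(t,z,y_k-\bar y_k)-o(1)\ge v-\langle\sigma-\varsigma(t),\eta_k-\bar\eta_k\rangle-o(1).
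\]
We add the two relations. The linear terms combine into $\langle\sigma-\varsigma(t),\bar\eta_k-\eta\rangle$, which tends to zero.
\end{proof}

We also need the convergence of the work of the loads. Suppose that $z_k(r)\to z(r)$ in $C^0(\overline\Omega)$ and $\bar y_k(r)\weaksto y(r)$ for a.e.\ $r$. Averaging over vanishing windows does not change weak$^*$ limits, so $\eta_k\weaksto\eta$ in $L^\infty(0,T;L^2)$. Since $\partial_t\hE$ is affine in $\eta$, it follows that
\begin{equation}\label{work}
\int_0^{t_k}\partial_t\hE(r,q_k(r))\dd r\to\int_0^t\partial_t\hE(r,q(r))\dd r\qquad\text{whenever }t_k\to t .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
\textbf{Step 1: compactness.}
By \eqref{slow}, we can take $h_k=i_k\delta_k$, with integers $i_k\to\infty$ so slowly that \eqref{hk} holds and $\sup_t\|z_k(t)-z_k(t-h_k)\|_1\to0$. By \eqref{ehrling},
\begin{equation}\label{small-osc}
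\sup_{t\in[0,T]}\|z_k(t)-z_k(t-h_k)\|_\infty\to0 .
\end{equation}
The function
\[
\mathsf s_k(t):=\ell(t)+\|\bar z_k(t)-z_0\|_1+\bar V_k(t)
\]
is continuous and strictly increasing, and $\mathsf s_k(0)=0$. Along a subsequence, $S_k:=\mathsf s_k(T)\to S\in[T,\infty)$. We put $\sft_k(s):=\mathsf s_k^{-1}(sS_k/S)$.

The functions $\sft_k$ and $\bar V_k\circ\sft_k$ are equi-Lipschitz. So are $\bar z_k\circ\sft_k$ in $L^1$ and, by \eqref{av-1}, $\bar p_k\circ\sft_k$ in the norm of measures. We apply the Arzel\`a--Ascoli theorem and \eqref{ehrling}. Along a subsequence, whenever $s_k\to s$ and $t_k:=\sft_k(s_k)$,
\[
t_k\to\sft(s),\qquad\bar V_k(t_k)\to\hV(s),\qquad\bar z_k(t_k)\to\sfz(s)\text{ in }C^0(\overline\Omega),\qquad\bar p_k(t_k)\weaksto\sfp(s).
\]
We keep this meaning of $s_k$ and $t_k$ in the rest of the proof.

By \eqref{small-osc} and the monotonicity of $z_k$, Lemma \ref{l:window} applies to every such sequence. It provides $\sfy(s)$ such that $(\sft(s),\sfq(s))$ is equilibrated, and $\sfq(0)=q_0$. By \eqref{av-1} and Lemma \ref{l:H}, $\hV$ is a reduced dissipation function. Identity \eqref{normal} holds by construction. We are thus in the setting of Section \ref{s:rigidity}.

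\smallskip\noindent
\textbf{Step 2: the energy inequality.}
All but countably many $r\in[0,T]$ have a single preimage $s$ under $\sft$, and then $\sft_k^{-1}(r)\to s$. Hence \eqref{work} holds, with $q$ the trace of $(\sft,\sfq)$. We combine it with \eqref{energy-k} and Lemma \ref{l:window}(c), and obtain
\begin{equation}\label{defect}
\limsup_{k\to\infty}\Big(\tfrac{\delta_k^2}2\|\dot u_k(t_k)\|_\rho^2+cN(\sfq(s),q_k(t_k))^2+\eps_k\int_0^{t_k}\|\dot z_k\|_2^2\dd r\Big)\le\Psi(0)-\Psi(s).
\end{equation}

\smallskip\noindent
\textbf{Step 3: the viscous dissipation.}
We first show that $t_k\ge h_k$ for large $k$ if $s>0$. Otherwise $\sft(s)=0$ and, by \eqref{small-osc}, $\sfz(s)=z_0$. Since $\Psi(s)\le\Psi(0)$, inequality \eqref{two-points-b} gives $\eta(s)=\eta(0)$. Then $\hV(s)=\Psi(s)-\Psi(0)\le0$, and \eqref{normal} yields $s=0$.

Now let $I\subset G$ be a compact interval, and let $0<\theta<\min_I\slope$. By Lemma \ref{l:window}(b) and compactness, $\slope_k>\theta$ on $\sft_k(I)$ for large $k$. By \eqref{viscous}, the length of the interval $\sft_k(I)$ is at most $C\eps_k/\theta^2$. So $\sft$ is constant on $I$. Moreover, by the lower semicontinuity of length, the $L^2$-length $\lambda(I)$ of $\sfz$ over $I$ satisfies
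\[
\theta\lambda(I)\le\liminf_{k\to\infty}\int_{\sft_k(I)}\slope_k\|\bar z_k'\|_2\dd r<\infty .
\]
We sum this over finite families of nonoverlapping intervals in $G\cap(0,s)$. Since $\slope$ is lower semicontinuous and $\lambda$ has no atoms, the supremum of the left-hand sides is the integral of $\slope$. Hence \eqref{viscous} gives
\begin{equation}\label{visc-liminf}
\int_{G\cap(0,s)}\slope\dd\lambda\le\liminf_{k\to\infty}\eps_k\int_0^{t_k}\|\dot z_k\|_2^2\dd r .
\end{equation}

\smallskip\noindent
\textbf{Step 4: conclusion.}
Inequalities \eqref{defect} and \eqref{visc-liminf} imply \eqref{EDI}. By Proposition \ref{prop:rigidity}, equality holds there. Going back to \eqref{defect}, we find
\[
\delta_k\|\dot u_k(t_k)\|_2\to0,\qquad N(\sfq(s),q_k(t_k))\to0,\qquad\eps_k\int_0^{t_k}\|\dot z_k\|_2^2\dd r\to\int_{G\cap(0,s)}\slope\dd\lambda .
\]
The sequence $s_k\to s$ is arbitrary, and $(\sfz,\eta)$ is continuous into $H^m\times L^2$. So the first two convergences are uniform.

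We now have $\hE(t_k,q_k(t_k))\to\hE(\sft(s),\sfq(s))$, and \eqref{energy-k} gives $\limsup_k\hV_k(t_k)\le\hV(s)$. By \eqref{av-2}, $\|p_k(t_k)-\bar p_k(t_k)\|_1\to0$. Therefore $y_k(t_k)\weaksto\sfy(s)$. It remains to compose $\sft_k$ and $(\sft,\sfq)$ with the homeomorphism of Proposition \ref{prop:rigidity}.\qed

\subsection{Proof of Theorem \ref{thm:rates}}
By \eqref{apriori} and Helly's theorem, along a subsequence we have, for every $t$,
\[
z_k(t)\to z(t)\text{ in }C^0(\overline\Omega),\qquad\hV_k(t)\to\hV(t),\qquad p_k(t)\weaksto p(t).
\]

(a) The monotone functions $t\mapsto\|z_k(t)-z_0\|_1$ converge pointwise on $[0,T_*]$ to a continuous function. Hence they converge uniformly. So \eqref{slow} holds on $[0,T_*]$, and Theorem \ref{thm:main} applies.

(b) Take $h_k=\delta_k^{1/2}$. Let $\mathcal T$ be the set of times in $(0,T)$ at which $z$ and $\hV$ are continuous; its complement is countable. By monotonicity and \eqref{av-2}, Lemma \ref{l:window} applies to $t_k=t\in\mathcal T$, with $v=\hV(t)$. It provides equilibrated states $q(t)$, and we set $q(0):=q_0$. In particular $\eta_k\weaksto\eta$ and \eqref{work} holds.

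By Lemma \ref{l:window}(b), \eqref{viscous}, and Fatou's lemma, $\slope(t,q(t))=0$ on a subset $\mathcal T_0\subset\mathcal T$ of full measure. We define $\Psi$ on $\mathcal T\cup\{0\}$ as before, with $\sft(s)=s$. Exactly as in Step 2 above, \eqref{defect} holds with $s=t_k=t\in\mathcal T$. So it suffices to bound $\Psi(0)-\Psi(t)$ for $t\in\mathcal T_0$.

For $t_1<t_2$ in $\mathcal T_0\cup\{0\}$, the number $\Delta\hV$ satisfies \eqref{bounds-diss} by \eqref{av-1}. Thus Lemma \ref{l:two} yields, as in \eqref{two-points-b},
\[
\Psi(t_1)-\Psi(t_2)\le C(\Delta\ell+\|\Delta z\|_1)^2+C\omega(t_1,t_2).
\]
We sum over partitions of $[0,t]$ with nodes in $\mathcal T_0\cup\{0\}$ and let the mesh tend to zero. The squares are those of the increments of the monotone function $\ell+\|z-z_0\|_1$, so their sum tends to $\sum_{r<t}j(r)^2$. By \eqref{holder}, the restrictions of $\eta$ and $z$ to $\mathcal T$ are continuous. Hence the sum of the terms $\omega$ tends to zero by dominated convergence. This gives $\Psi(0)-\Psi(t)\le C\sum_{r<t}j(r)^2$.\qed

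\section{Optimality of the scaling}\label{s:example}

We prove Theorem \ref{thm:example}. The example is built on a vibration mode whose energy density is constant in space, so that \eqref{system} reduces to two ordinary differential equations.

\smallskip\noindent
\textbf{Step 1: the data.}
Let $\Omega=\{x\in\R^2:1<r<2\}$ with $r=|x|$. Let $\Gdir$ be the inner circle and $\Gneu$ the outer one. In the polar frame $(\mathbf e_r,\mathbf e_\vartheta)$ set
\[
\varphi:=(r-1)\mathbf e_r,\qquad\Theta:=\Big(1-\frac{r(r-1)}2\Big)\mathbf e_r\otimes\mathbf e_r+\frac{r^2}2\,\mathbf e_\vartheta\otimes\mathbf e_\vartheta,\qquad\rho_0:=2+\frac1r .
\]
Then $\rmE(\varphi)=\mathbf e_r\otimes\mathbf e_r+\frac{r-1}r\mathbf e_\vartheta\otimes\mathbf e_\vartheta$, and a direct computation gives
\[
\varphi=0\text{ on }\Gdir,\qquad\Theta\rmn=0\text{ on }\Gneu,\qquad\Theta:\rmE(\varphi)=1,\qquad-\diver\Theta=\rho_0\varphi .
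\]
Let $\Pi(x)$ be the orthogonal projection onto the symmetric matrices orthogonal to $\rmE(\varphi)(x)$. The tensor $\bbC_0\xi:=(\Theta:\xi)\Theta+\Pi\xi$ is symmetric and uniformly positive definite, and $\bbC_0\rmE(\varphi)=\Theta$. We take
\[
\bbC(z)=b(z)\bbC_0,\quad\rho=4c_0^{-2}\rho_0,\quad f(t)=t\rho_0\varphi,\quad g=0,\quad w=0,\quad\varsigma(t)=t\Theta,\quad\kappa=1 .
\]
Here $b\in C^2([0,1])$ satisfies $b'>0$ and
\[
b(0)=1,\qquad b(\tfrac12)=\tfrac{21}{20},\qquad b(\tfrac34)=\tfrac{39}{20},\qquad b(1)=2 .
\]
The potential $W\geq0$ equals $z^{-2/\beta}$ near $0$, and satisfies $W'\ge2$ on $[\frac12,\frac34]$ and $W'(1)=0$. The initial state is $q_0=(0,0,1)$. The final time $T$ is chosen in Step 3, and $K$ is a ball, independent of $z$, chosen in Step 2.

We look for solutions with $u=a(t)\varphi$, $p=0$, and $z=z(t)$ constant in space. Put $\mu:=2\delta/c_0$. Then $\mu\ge2\eps$, and we may assume $\mu\le1$. As long as the stress deviator stays in $K$, system \eqref{system} reduces to
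\begin{equation}\label{ODE}
\mu^2\ddot a+b(z)a=t,\qquad\eps\dot z=-\big(\tfrac12b'(z)a^2+W'(z)-1\big)^+,
\end{equation}
with $a(0)=\dot a(0)=0$ and $z(0)=1$. The quasistatic driving force, minus the threshold, is
\[
\Phi(t,z):=\frac{b'(z)t^2}{2b(z)^2}+W'(z)-1 .
\]

\smallskip\noindent
\textbf{Step 2: the amplitude of the wave.}
Write $b=b(z(t))$, so that $1\le b\le2$ and $\dot b\le0$. Set
\[
\xi:=a-t/b,\qquad v:=\mu(\dot a-1/b),\qquad A:=(v^2+b\xi^2)^{1/2}.
\]
Then
\begin{equation}\label{xi-v}
\dot\xi=\frac v\mu+\frac{t\dot b}{b^2},\qquad\dot v=-\frac{b\xi}\mu+\frac{\mu\dot b}{b^2},\qquad A\dot A=\dot b\Big(\frac{\mu v}{b^2}+\frac{t\xi}b+\frac{\xi^2}2\Big).
\end{equation}
Hence $\dot A\le|\dot b|(\mu+t)$. Since $A(0)\le\mu$, we obtain first an upper bound and then, from \eqref{xi-v} again, a two-sided bound on the derivative:
\begin{equation}\label{A-bounds}
A\le\mu+(\mu+t)(2-b)\le2\mu+t,\qquad|\dot A|\le2(\mu+t)|\dot b| .
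\end{equation}
In particular $|a|\le2(\mu+t)$. As $W'(z)\to-\infty$ for $z\downarrow0$, the function $z$ stays away from $0$ on bounded time intervals, uniformly in $\delta$ and $\eps$. So the solution is global. We choose $K$ so large that it contains the stress deviator $ba\Theta_\rmD$ on $[0,T]$ and that the safe-load condition holds.

Let $(a_k,z_k)$ be the solutions with parameters $(\delta_k,\eps_k)$, and fix any subsequence. By \eqref{A-bounds} and Helly's theorem, along a further subsequence $z_k\to z$ and $A_k\to A$ pointwise. The limit $A$ is constant on every interval where $z$ is.

By \eqref{xi-v}, both $b\xi_k+\mu_k\dot v_k$ and $v_k^2-b\xi_k^2-\mu_k\frac{\mathrm d}{\mathrm dt}(v_k\xi_k)$ tend to zero in $L^1(0,T)$. Therefore, weakly$^*$ in $L^\infty(0,T)$,
\[
a_k\weaksto\frac t{b(z)},\qquad a_k^2\weaksto\frac{t^2}{b(z)^2}+\frac{A^2}{2b(z)} .
\]
Thus the limit of $q_k$ is $q(t)=\big(t\varphi/b(z(t)),0,z(t)\big)$. The positive part in \eqref{ODE} has integral at most $\eps_k$. We deduce that
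\begin{equation}\label{subcritical}
\Phi(t,z(t))+\frac{b'(z(t))}{4b(z(t))}A(t)^2\le0\qquad\text{for a.e.\ }t .
\end{equation}

\smallskip\noindent
\textbf{Step 3: a jump emits a wave.}
Choose $T_0$ such that $\Phi(T_0,\cdot)>0$ on $[\frac12,1]$. By Step 2 there is $z_{\min}>0$, independent of $k$ and $T$, such that $z_k\ge z_{\min}$ on $[0,2T_0]$. Choose $T>2T_0$ such that $\Phi(T,\cdot)>0$ on $[z_{\min},1]$.

By \eqref{subcritical}, $z(t)<\frac12$ for $t>T_0$. So for large $k$ there are first times $t_k'<t_k''$ at which $z_k$ equals $\frac34$ and $\frac12$. Since $W'\ge2$ between these values, $t_k''-t_k'\le\eps_k/4$. We may assume that both times converge to some $t_*\le T_0$. We have $t_*>0$, because $z_k=1$ as long as $2b'(1)(\mu_k+t)^2\le1$.

By \eqref{A-bounds}, $A_k(t_k')\le t_*/20+o(1)$. Hence $a_k(t_k')\le(\frac{20}{39}+\frac1{20})t_*+o(1)$. Moreover $|\dot a_k|\le3+t/\mu_k$ and $\eps_k\le\mu_k/2$, so $a_k$ changes by at most $t_*/8+o(1)$ on $[t_k',t_k'']$. It follows that
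\[
A_k(t_k'')\ge|\xi_k(t_k'')|\ge\Big(\frac{20}{21}-\frac{20}{39}-\frac1{20}-\frac18\Big)t_*-o(1)\ge\frac{t_*}4-o(1).
\]
After $t_k''$ the coefficient $b$ decreases by at most $\frac1{20}$. So \eqref{A-bounds} yields
\[
A(t)\ge\frac{t_*}4-\frac t{10}>0\qquad\text{for }t\in(t_*,2t_*).
\]

\smallskip\noindent
\textbf{Step 4: damage grows below the threshold.}
Pick a continuity point $t_1\in(t_*,2t_*)$ of $z$ at which \eqref{subcritical} holds. Set $z_1:=z(t_1)\geq z_{\min}$ and $t_2:=\sup\{t\le T:z(t)=z_1\}$. Both $z$ and $A$ are constant on $[t_1,t_2)$, so \eqref{subcritical} gives $\Phi(t_2,z_1)<0$. In particular $t_2<T$. We have found that
\begin{equation}\label{violation}
z(t_2-)=z_1,\qquad\Phi(t_2,z_1)=:-2\theta<0,\qquad z(t)<z_1\ \text{ for all }t>t_2 .
\end{equation}

Suppose that $q$ is the trace of a $\BVZ$ solution $(\sft,\sfq)$, which need not be homogeneous in space during its jumps. Call $s$ \emph{good} if $\sfz(s)$ is constant in space and $\sfy(s)=(\sft(s)\varphi/b(\sfz(s)),0)$. Good parameters form a closed set, which contains the preimage of a.e.\ time. At a good parameter,
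\[
\langle\rmD_z\calE,\zeta\rangle+\calR(\zeta)=-\Phi(\sft(s),\sfz(s))\|\zeta\|_1\qquad\text{for all }\zeta\le0 .
\]
By \eqref{EDB}, the function $\Psi$ associated with $V_0$ is nonincreasing. So, if $s$ is good and $\Phi(\sft(s),\sfz(s))\le-\theta$, inequality \eqref{two-points-a} between $s$ and any $s'>s$ gives
\begin{equation}\label{strict}
\theta\|\Delta\sfz\|_1\le C(\Delta\ell+\|\Delta\sfz\|_1)^2+C\omega(s,s').
\end{equation}

The first parameter $s$ with $\sft(s)=t_2$ is good, and $\sfz(s)=z_1$. If also $\sft(s')=t_2$, then \eqref{strict} reads $\theta\|\Delta\sfz\|_1\le C\|\Delta\sfz\|_1^2$. By continuity, $\sfz$ is constant on $\sft^{-1}(t_2)$. Thus $z(t_2+)=z_1$.

Consequently there is an interval $(t_2,t_3)$ on which $\Phi(t,z(t))\le-\theta$, and on which $z$ varies so little that \eqref{strict} implies
\[
\|\Delta\sfz\|_1\le C(\Delta\ell)^2+C\omega .
\]
Here $\omega$ is at most $C\Delta\ell$ times the length of $(\sfz,\eta)$ between the two parameters. We sum over partitions by good parameters whose mesh in time tends to zero. It follows that $z=z_1$ on $(t_2,t_3)$, which contradicts \eqref{violation}.\qed

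\appendix
\section{Existence of dynamic solutions}

We prove Theorem \ref{thm:existence} by a staggered time discretization, similar to the one in \cite{DRS}. Here $\delta$ and $\eps$ are fixed, and constants may depend on them.

\smallskip\noindent
\textbf{Step 1: the scheme.}
Let $\tau>0$ divide $T$, let $t_j=j\tau$, and let $\ddot w^j$ be the average of $\ddot w$ over $(t_{j-1},t_j)$. Start from $q^0=q_0$ and $v^0=u_1$. First choose $z^j\in H^m$ minimizing
\[
z\mapsto\hE(t_{j-1},y^{j-1},z)+\calR(z-z^{j-1})+\frac\eps{2\tau}\|z-z^{j-1}\|_2^2 .
\]
Then choose $y^j\in X$, with $u^j\in L^2$, minimizing
\[
y\mapsto\hE(t_j,y,z^j)+\hH(t_j,z^j,y-y^{j-1})+\frac{\delta^2}2\Big\|\frac{u-u^{j-1}}\tau-v^{j-1}\Big\|_\rho^2+\delta^2\langle\ddot w^j,u\rangle_\rho .
\]
Set $v^j:=(u^j-u^{j-1})/\tau$ and $\zeta^j:=(z^j-z^{j-1})/\tau$. The minimizers exist by the direct method, (P1), and Lemma \ref{l:H}.

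We vary $y^j$ by $(\varphi,0)$ with $\varphi\in\Hdir$, and by $(0,\pi)$ with $\pi\in L^2(\Omega;\MD)$. We vary $z^j$ by $\zeta\le0$. This gives
\begin{gather}
\delta^2\Big\langle\frac{v^j-v^{j-1}}\tau+\ddot w^j,\varphi\Big\rangle_\rho+\langle\sigma^j,\rmE(\varphi)\rangle=\langle F(t_j),\varphi\rangle,\qquad\sigma_\rmD^j\in K(z^j),\label{EL-y}\\
\langle\rmD_z\calE(t_{j-1},y^{j-1},z^j)+\eps\zeta^j,\zeta\rangle+\calR(\zeta)\ge0 .\label{EL-z}
\end{gather}
Differentiating along the segments that join the minimizers to $z^{j-1}$ and $y^{j-1}$, we also get
\begin{gather}
\langle\rmD_z\calE(t_{j-1},y^{j-1},z^j)+\eps\zeta^j,\zeta^j\rangle+\calR(\zeta^j)\le0,\label{seg-z}\\
\delta^2\langle v^j-v^{j-1}+\tau\ddot w^j,v^j\rangle_\rho+\langle\sigma^j-\varsigma(t_j),\eta^j-\eta^{j-1}\rangle+\hH^j\le0,\label{seg-y}
\end{gather}
where $\hH^j:=\hH(t_j,z^j,y^j-y^{j-1})$.

\smallskip\noindent
\textbf{Step 2: the energy inequality.}
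By \eqref{seg-y}, the convexity of $\hE$ in $\eta$, and the minimality of $z^j$, the inequality
\begin{multline}\label{discrete}
\tfrac{\delta^2}2\|v^j\|_\rho^2+\hE(t_j,q^j)+\calR(z^j-z^{j-1})+\hH^j+\theta\eps\tau\|\zeta^j\|_2^2\\
\le\tfrac{\delta^2}2\|v^{j-1}\|_\rho^2+\hE(t_{j-1},q^{j-1})+\int_{t_{j-1}}^{t_j}\big(\partial_t\hE(r,y^{j-1},z^j)-\delta^2\langle\ddot w(r),v^j\rangle_\rho\big)\dd r
\end{multline}
holds with $\theta=\frac12$. Summing over $j$ and arguing as for \eqref{apriori}, we obtain $q^j\in\calB_M$ and uniform bounds on $\|v^j\|_2$, $\sum_j\hH^j$, and $\sum_j\tau\|\zeta^j\|_2^2$.

Now \eqref{taylor} with $\Delta\eta=0$, together with \eqref{ehrling} and \eqref{seg-z}, gives
\[
\hE(t_{j-1},y^{j-1},z^j)+\calR(z^j-z^{j-1})+(\eps-C\tau)\tau\|\zeta^j\|_2^2\le\hE(t_{j-1},q^{j-1}).
\]
So \eqref{discrete} holds in fact with $\theta=1-C\tau/\eps$. Set $\hV^j:=\sum_{i\le j}\hH^i$. By \eqref{H-bounds}, the monotonicity of $z^j$, and subadditivity, the increments of $\hV^j$ satisfy \eqref{bounds-diss} between any two nodes.

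\smallskip\noindent
\textbf{Step 3: the limit $\tau\downarrow0$.}
Let $q_\tau$, $v_\tau$, and $\hV_\tau$ be the left-continuous piecewise constant interpolants. We pass to a subsequence.

The piecewise affine interpolants of $z^j$ are bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;H^m)$. Hence $z_\tau\to z$ uniformly on $\overline\Omega\times[0,T]$, and their time derivatives converge weakly to $\dot z$. By \eqref{EL-y}, the functions $\rho v_\tau$ are asymptotically equicontinuous into $(\Hdir)^*$. So, for every $t$, we have $v_\tau(t)\weakto\dot u(t)$ and $u_\tau(t)\weakto u(t)$ in $L^2$, with $\dot u$ weakly continuous.

By Helly's theorem, $\hV_\tau(t)\to\hV(t)$ and $p_\tau(t)\weaksto p(t)$ for every $t$. Therefore $y_\tau(t)\weaksto y(t)$ for every $t$. The limit is a path, and by Lemma \ref{l:H} the function $\hV$ is a reduced dissipation function for it.

Conditions (D1) and (D2) follow from \eqref{EL-y}. To obtain (D3), we integrate \eqref{EL-z} against a nonnegative function of time. The only term that is quadratic in $e$ is concave, since $\zeta\le0$, and hence weakly upper semicontinuous. Letting $\zeta$ range over a countable dense subset of the nonpositive cone gives (D3).

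Finally we sum \eqref{discrete} over $j$. The left-hand side is weakly lower semicontinuous, and the right-hand side is affine in $(\eta,v)$. Passing to the limit and using Lemma \ref{l:V}, we obtain (D4).\qed

\begin{thebibliography}{99}

\bibitem{Ago} V.~Agostiniani, Second order approximations of quasistatic evolution problems in finite dimension, \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 1125--1167.

\bibitem{AMV14} R.~Alessi, J.-J.~Marigo, S.~Vidoli, Gradient damage models coupled with plasticity and nucleation of cohesive cracks, \emph{Arch. Ration. Mech. Anal.} 214 (2014), 575--615.

\bibitem{AMV15} R.~Alessi, J.-J.~Marigo, S.~Vidoli, Gradient damage models coupled with plasticity: variational formulation and main properties, \emph{Mech. Mater.} 80 (2015), 351--367.

\bibitem{Cri} V.~Crismale, Globally stable quasistatic evolution for a coupled elastoplastic-damage model, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016), 883--912.

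\bibitem{CL} V.~Crismale, G.~Lazzaroni, Viscous approximation of quasistatic evolutions for a coupled elastoplastic-damage model, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~17.

\bibitem{CLR} V.~Crismale, G.~Lazzaroni, R.~Rossi, Singular limits of a coupled elasto-plastic damage system as viscosity and hardening vanish, arXiv:2204.04248.

\bibitem{CLR2} V.~Crismale, G.~Lazzaroni, R.~Rossi, On the visco-plastic approximation of a rate-independent coupled elastoplastic damage model, arXiv:2311.10186.

\bibitem{CR} V.~Crismale, R.~Rossi, Balanced Viscosity solutions to a rate-independent coupled elasto-plastic damage system, \emph{SIAM J. Math. Anal.} 53 (2021), 3420--3492.

\bibitem{DDM} G.~Dal Maso, A.~DeSimone, M.~G.~Mora, Quasistatic evolution problems for linearly elastic--perfectly plastic materials, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 237--291.

\bibitem{DDS} G.~Dal Maso, A.~DeSimone, F.~Solombrino, Quasistatic evolution for Cam-Clay plasticity: a weak formulation via viscoplastic regularization and time rescaling, \emph{Calc. Var. Partial Differential Equations} 40 (2011), 125--181.

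\bibitem{DS} G.~Dal Maso, R.~Scala, Quasistatic evolution in perfect plasticity as limit of dynamic processes, \emph{J. Dynam. Differential Equations} 26 (2014), 915--954.

\bibitem{DRS} E.~Davoli, T.~Roub\'{\i}\v{c}ek, U.~Stefanelli, Dynamic perfect plasticity and damage in viscoelastic solids, \emph{ZAMM Z. Angew. Math. Mech.} 99 (2019), e201800161.

\bibitem{EM} M.~Efendiev, A.~Mielke, On the rate-independent limit of systems with dry friction and small viscosity, \emph{J. Convex Anal.} 13 (2006), 151--167.

\bibitem{FG} G.~Francfort, A.~Giacomini, Small-strain heterogeneous elastoplasticity revisited, \emph{Comm. Pure Appl. Math.} 65 (2012), 1185--1241.

\bibitem{HK} C.~Heinemann, C.~Kraus, Existence of weak solutions for Cahn--Hilliard systems coupled with elasticity and damage, \emph{Adv. Math. Sci. Appl.} 21 (2011), 321--359.

\bibitem{KRZ} D.~Knees, R.~Rossi, C.~Zanini, A vanishing viscosity approach to a rate-independent damage model, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 565--616.

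\bibitem{KT} R.~Kohn, R.~Temam, Dual spaces of stresses and strains, with applications to Hencky plasticity, \emph{Appl. Math. Optim.} 10 (1983), 1--35.

\bibitem{LN} G.~Lazzaroni, L.~Nardini, On the quasistatic limit of dynamic evolutions for a peeling test in dimension one, \emph{J. Nonlinear Sci.} 28 (2018), 269--304.

\bibitem{LRTT} G.~Lazzaroni, R.~Rossi, M.~Thomas, R.~Toader, Rate-independent damage in thermo-viscoelastic materials with inertia, \emph{J. Dynam. Differential Equations} 30 (2018), 1311--1364.

\bibitem{MPM} A.~Mielke, A.~Petrov, J.~A.~C.~Martins, Convergence of solutions of kinetic variational inequalities in the rate-independent quasi-static limit, \emph{J. Math. Anal. Appl.} 348 (2008), 1012--1020.

\bibitem{MRS} A.~Mielke, R.~Rossi, G.~Savar\'e, Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems, \emph{J. Eur. Math. Soc.} 18 (2016), 2107--2165.

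\bibitem{MR} A.~Mielke, T.~Roub\'{\i}\v{c}ek, \emph{Rate-Independent Systems. Theory and Application}, Springer, New York, 2015.

\bibitem{Riva} F.~Riva, On the approximation of quasistatic evolutions for the debonding of a thin film via vanishing inertia and viscosity, \emph{J. Nonlinear Sci.} 30 (2020), 903--951.

\bibitem{RSS1} F.~Riva, G.~Scilla, F.~Solombrino, The notions of Inertial Balanced Viscosity and Inertial Virtual Viscosity solution for rate-independent systems, \emph{Adv. Calc. Var.} 16 (2023), 903--934.

\bibitem{RSS2} F.~Riva, G.~Scilla, F.~Solombrino, Inertial Balanced Viscosity (IBV) solutions to infinite-dimensional rate-independent systems, arXiv:2306.12248.

\end{thebibliography}

\end{document}
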